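\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A Short Proof for Saturation in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}

\theoremstyle{definition}
\newtheorem{obs}[equation]{Observation}

\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Write $\sat(Q_d,Q_m)$ for the least number of edges in a maximal $Q_m$-free subgraph of the hypercube $Q_d$. Morrison, Noel and Scott proved that $\sat(Q_d,Q_m)\leq(1+o(1))72m^22^d$ for fixed $m\geq2$. We give a short, self-contained proof of their theorem, which yields the bound $20(m-1)^22^d$ for all $d\geq m\geq2$.

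Exchanging one lemma in this proof for a probabilistic one improves the bound to $100(m-1)2^d$. Hence $\sat(Q_d,Q_m)=\Theta(m2^d)$ uniformly in $d$ and $m$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

Let $F$ and $H$ be graphs. An \emph{$(F,H)$-saturated} graph is a spanning subgraph of $F$ which is maximal subject to containing no copy of $H$, and the \emph{saturation number} $\sat(F,H)$ is the least number of edges that such a graph can have. The subject goes back to Zykov~\cite{Zykov} and to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, and is surveyed in~\cite{survey}. Here both graphs are hypercubes: $Q_d$ has vertex set $\{0,1\}^d$, and its edges join the pairs which differ in exactly one coordinate.

Choi and Guan~\cite{Choi} showed that a $(Q_d,Q_2)$-saturated graph need contain only a proportion $\frac14+o(1)$ of the edges of $Q_d$. Johnson and Pinto~\cite{JP} reduced the proportion to $o(1)$, with any fixed $Q_m$ in place of $Q_2$. They also proved that $\sat(Q_d,Q_2)<10\cdot2^d$, and asked for which $m$ the average degree can be bounded independently of $d$. The answer is the main theorem of~\cite{MNS}.

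\begin{thm}[Morrison, Noel and Scott~\cite{MNS}]
\label{MNSthm}
If $m\geq2$ is fixed and $d\to\infty$, then $\sat(Q_d,Q_m)\leq(1+o(1))72m^22^d$.
\end{thm}

Most of the work in~\cite{MNS}, which has the only earlier proof that we know of, goes into checking that the graph constructed there is $Q_m$-free. This relies on Conder's $3$-edge-colouring of the hypercube with no monochromatic $4$-cycle or $6$-cycle~\cite{Conder}, and takes seven subclaims and three cases. We give a different construction for which the check takes two paragraphs, with no case analysis and no appeal to Conder's theorem. It proves the following, which implies Theorem~\ref{MNSthm}.

\begin{thm}
\label{main}
For all $d\geq m\geq2$, $\sat(Q_d,Q_m)\leq20(m-1)^22^d$.
\end{thm}

Several ingredients come from the earlier papers. The plan of saturating all edges away from a small set of vertices and then finishing greedily is used in both~\cite{JP} and~\cite{MNS}, as are Hamming codes placed on blocks of coordinates. Splitting edges by parity, and isolating the vertices which are special in two blocks, are devices from the proof of Johnson and Pinto for $m=2$. The new idea is to divide the edges of $Q_d$ into four classes without $4$-cycles and to reserve for each class its own quarter of the coordinates. The four resulting pieces cannot combine to form a cube, and each piece is $Q_m$-free for a simple reason.

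The factor $(m-1)^2$ enters through a single lemma. A stronger version of that lemma gives the correct order of magnitude in both parameters.

\begin{thm}
\label{linear}
For all $d\geq m\geq2$,
\[\tfrac12(m-1)2^d\leq\sat(Q_d,Q_m)\leq100(m-1)2^d.\]
\end{thm}

Let $\gamma_m:=\liminf_{d\to\infty}\sat(Q_d,Q_m)/2^d$. Morrison, Noel and Scott~\cite[Section~4]{MNS} asked whether $\gamma_m/m\to\infty$. Theorem~\ref{linear} shows that it does not.

Section~\ref{satsection} contains the whole proof of Theorem~\ref{main}. In Section~\ref{linsection} we prove the stronger lemma and deduce Theorem~\ref{linear}, and Section~\ref{concl} lists some questions which remain.

\section{Minimum Saturation in the Hypercube}
\label{satsection}

\subsection{Preliminaries}

The \emph{direction} of an edge of a hypercube is the coordinate on which its ends differ. A \emph{subcube} is obtained by letting some coordinates, called \emph{variable}, take all values while the others stay fixed. We use the standard fact that the copies of $Q_m$ in $Q_d$ are exactly the subcubes with $m$ variable coordinates. We write $\dist(x,y)$ for the Hamming distance and $[x,y]$ for the smallest subcube containing $x$ and $y$; its dimension is $\dist(x,y)$.

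For $k\geq1$, a \emph{$k$-centring} of $Q_n$ is a map $c:V(Q_n)\to V(Q_n)$ such that, for every vertex $x$,
\[\dist(x,c(x))\leq k\qquad\text{and}\qquad c\text{ is constant on }[x,c(x)].\]
Call $x$ \emph{inner} if $\dist(x,c(x))<k$. The \emph{density} of $c$ is the proportion of vertices which are inner. The codes of Hamming~\cite{Hamming} provide centrings of small density.

\begin{lem}
\label{hamming}
For $n\geq0$ and $k\geq1$, there is a $k$-centring of $Q_n$ with density at most $2k^2/(n+1)$.
\end{lem}

\begin{proof}
First let $k=1$. Choose $t$ with $2^t\leq n+1<2^{t+1}$, and a $t\times n$ matrix $M$ over $\mathbb{F}_2$ which has every non-zero vector of $\mathbb{F}_2^t$ among its columns. The kernel $C$ of $M$ contains a proportion $2^{-t}<2/(n+1)$ of the vertices. If $x\notin C$, then $Mx$ is a column of $M$, so $x$ has a neighbour in $C$. Let $c$ fix each vertex of $C$ and send every other vertex to a neighbour in $C$. This is a $1$-centring whose set of inner vertices is $C$.

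For general $k$, split the coordinates into $k$ blocks of size at least $\lfloor n/k\rfloor$, and let $c$ apply such a map to each block. A vertex of $[x,c(x)]$ agrees on each block with $x$ or with $c(x)$, so it is also sent to $c(x)$. Thus $c$ is a $k$-centring. A vertex is inner only if one of its blocks is inner. As $\lfloor n/k\rfloor+1\geq(n+1)/k$, the density is at most $k\cdot2k/(n+1)$.
\end{proof}

\subsection{Definitions and Proof Outline}

Fix $d\geq m\geq2$. Partition the $d$ coordinates into parts $P_1,P_2,P_3,P_4$ of size at least $\lfloor d/4\rfloor$, and write $v(i)$ for the restriction of a vertex $v$ to $P_i$. For each $i$, fix an $(m-1)$-centring $c_i$ of the cube $\{0,1\}^{P_i}$, and let $\delta$ be the largest of the four densities. Since $|P_i|+1>d/4$, Lemma~\ref{hamming} allows us to arrange that
\begin{equation}\label{delta}\delta\leq8(m-1)^2/d.\end{equation}
Say that $v$ has \emph{colour} $i$ if $v(i)$ is inner for $c_i$. A vertex may have no colour, one colour or several.

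Next, we give each edge of $Q_d$ a \emph{type}. Put $X:=P_1\cup P_2$ and $Y:=P_3\cup P_4$. An edge with direction $j\in Y$ has type $1$ or $2$ according as its ends have an odd or even number of ones in $Y\setminus\{j\}$. An edge with direction $j\in X$ has type $3$ or $4$ according as its ends have an odd or even number of ones in $X\setminus\{j\}$. The first observation below is immediate.

\begin{obs}
\label{translate}
An edge of type $i$ has its direction outside $P_i$, and it keeps its type if a coordinate in $P_i$ is changed at both ends.
\end{obs}

\begin{obs}
\label{square}
No $4$-cycle has all of its edges of the same type. Indeed, its two directions would both lie in $X$ or both lie in $Y$, and then opposite edges would have different parities.
\end{obs}

We shall build a $Q_m$-free graph to which no edge between uncoloured vertices can be added without creating a $Q_m$. For an edge of type $i$, the other $m-1$ directions of this cube will be supplied by $c_i$. The theorem then follows because few vertices are coloured.

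\subsection{The Construction}

\begin{step}
\label{pieces}
For $1\leq i\leq4$, let $G_i$ consist of those edges $uv$ of $Q_d$ which have at least one end of colour $i$ and satisfy one of the following:
\begin{enumerate}[(i)]
\item\label{horizontal} $uv$ has type $i$;
\item\label{vertical} the direction of $uv$ lies in $P_i$, and $c_i(u(i))=c_i(v(i))$.
\end{enumerate}
\end{step}

\begin{step}
\label{isolate}
Form the spanning subgraph $G$ of $Q_d$ by taking $G_1\cup G_2\cup G_3\cup G_4$ and deleting every edge which meets a vertex with more than one colour.
\end{step}

We need two properties of $G$. We first deduce the theorem from them, and then prove them.

\begin{claim}
\label{saturated}
If $uv$ is an edge of $Q_d$ with both ends uncoloured, then $G+uv$ contains a copy of $Q_m$.
\end{claim}

\begin{claim}
\label{free}
The graph $G$ is $Q_m$-free.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
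By Claim~\ref{free}, $G$ lies in some $(Q_d,Q_m)$-saturated graph $G'$. By Claim~\ref{saturated}, every edge of $G'$ has a coloured end.

Consider the edges of $Q_d$ in one direction, which lies in $P_i$, say. They form a perfect matching, so at most $\delta2^d$ of them have an end of colour $i$. For each of the three other colours, at most $\delta2^{d-1}$ of them have an end of that colour, since both ends must then have it. Summing over the $d$ directions gives
\begin{equation}\label{count}\sat(Q_d,Q_m)\leq|E(G')|\leq\tfrac52\,\delta d\,2^d.\end{equation}
By (\ref{delta}), this is at most $20(m-1)^22^d$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{saturated}]
Let $i$ be the type of $uv$, and put $x:=u(i)=v(i)$. As $u$ is uncoloured, $\dist(x,c_i(x))=m-1$. Let $Q$ be the $m$-dimensional subcube whose vertices lie in $[x,c_i(x)]$ on $P_i$ and agree with $u$ or with $v$ outside $P_i$.

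The map $c_i$ is constant on $[x,c_i(x)]$, so every vertex of $[x,c_i(x)]$ except $x$ is inner. Hence every vertex of $Q$ except $u$ and $v$ has colour $i$, and every edge of $Q$ except $uv$ has an end of colour $i$. The edges of $Q$ parallel to $uv$ satisfy (\ref{horizontal}) by Observation~\ref{translate}, and the rest satisfy (\ref{vertical}). Thus $Q-uv\subseteq G_i$. Finally, no vertex of $Q$ has a colour other than $i$, because outside $P_i$ it agrees with an uncoloured vertex. So Step~\ref{isolate} deletes no edge of $Q$, and $Q\subseteq G+uv$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{free}]
Suppose that $Q\subseteq G$ is an $m$-dimensional subcube. Every edge of $G$ has a coloured end, so some vertex $u$ of $Q$ has a colour $i$. If a vertex $v$ of $Q$ had a colour $i'\neq i$, then the vertex which agrees with $u$ on $P_i$ and with $v$ elsewhere would lie in $Q$ and have both colours. This is impossible, as such a vertex is isolated in $G$. So $i$ is the only colour on $Q$, and therefore $Q\subseteq G_i$.

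The edges of $G_i$ with direction outside $P_i$ all have type $i$. By Observation~\ref{square}, then, at most one variable coordinate of $Q$ lies outside $P_i$, and the subcube $R:=\{v(i):v\in V(Q)\}$ has dimension at least $m-1$. The edges of $G_i$ with direction in $P_i$ all satisfy (\ref{vertical}), so $c_i$ takes a single value $w$ on $R$. Choose $x\in R$ which differs from $w$ in every variable coordinate of $R$. Then
\[m-1\leq\dim R\leq\dist(x,w)\leq m-1.\]
It follows that $x$ is not inner, and that exactly one variable coordinate of $Q$ lies outside $P_i$. The two vertices $v$ of $Q$ with $v(i)=x$ therefore form an edge of $Q$ with no end of colour $i$. This contradicts $Q\subseteq G_i$.
\end{proof}

\section{Linear Dependence on $m$}
\label{linsection}

The bound (\ref{count}) holds for any choice of the centrings $c_i$, so Theorem~\ref{linear} only requires sparser ones. We cover most of one half-dimensional cube by random balls, and use induction on the remaining coordinates wherever this fails. The recursion is the \emph{semi-direct sum} of Cooper, Ellis and Kahng~\cite{CEK} from the theory of covering codes; see also Krivelevich, Sudakov and Vu~\cite{KSV}. Those papers count the centres of the balls. We count inner vertices instead, and for this quantity halving the dimension costs only a factor of about two, whatever the radius.

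\begin{lem}
\label{random}
For $n\geq0$ and $k\geq1$, there is a $k$-centring of $Q_n$ with density at most $10k/(n+1)$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n<10k$, the identity map will do. Otherwise, put $a:=\lceil n/2\rceil$ and $b:=\lfloor n/2\rfloor$, and write the vertices of $Q_n$ as pairs $(x,y)\in V(Q_a)\times V(Q_b)$. By induction, $Q_b$ has a $k$-centring $c'$ with density at most $10k/(b+1)\leq20k/(n+1)$.

Let $W\subseteq V(Q_a)$. When $\dist(x,W)\leq k$, let $w(x)$ be the lexicographically first of the vertices of $W$ nearest to $x$. With the convention $\dist(x,\emptyset)=\infty$, define
\[c(x,y):=\begin{cases}(w(x),y)&\text{if }\dist(x,W)\leq k,\\ (x,c'(y))&\text{otherwise.}\end{cases}\]
To see that $c$ is a $k$-centring, it is enough to check that $w(x')=w(x)$ for $x'\in[x,w(x)]$. For every $z\in W$ we have $\dist(x',z)\geq\dist(x,z)-\dist(x,x')$, with equality when $z=w(x)$. So $w(x)$ is a nearest vertex of $W$ to $x'$, and every nearest vertex to $x'$ is also nearest to $x$. Hence $w(x')=w(x)$.

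Now put $N:=\binom ak\geq a\geq5$, and place each vertex of $Q_a$ in $W$ independently with probability $2/N$. For every $x$,
\[\mathbb{P}\big(\dist(x,W)>k\big)\leq(1-2/N)^N\leq e^{-2}<\tfrac16.\]
For $1\leq j\leq k$, the ratio $\binom a{j-1}/\binom aj$ is at most $\rho:=k/(a-k+1)<1$. Also, $a\geq n/2$ and $2k\leq n/5$. Therefore
\[\mathbb{P}\big(\dist(x,W)<k\big)\leq\frac2N\sum_{j=0}^{k-1}\binom aj\leq\frac{2\rho}{1-\rho}=\frac{2k}{a-2k+1}\leq\frac{20k}{3(n+1)}.\]
A vertex $(x,y)$ is inner for $c$ only if $\dist(x,W)<k$, or if $\dist(x,W)>k$ and $y$ is inner for $c'$. So the expected density of $c$ is at most
\[\frac{20k}{3(n+1)}+\frac16\cdot\frac{20k}{n+1}=\frac{10k}{n+1},\]
and some choice of $W$ does at least as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Choose the centrings in Section~\ref{satsection} using Lemma~\ref{random}. Then $\delta\leq40(m-1)/d$, and (\ref{count}) gives the upper bound.

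The lower bound was observed in~\cite{JP}. In a $(Q_d,Q_m)$-saturated graph, each vertex either has degree $d$ or meets a missing edge whose addition completes a copy of $Q_m$. In both cases its degree is at least $m-1$.
\end{proof}

\section{Open Problems}
\label{concl}

The weak saturation results of~\cite{MNS} imply that $\gamma_m\geq m-1$, so we now know that $m-1\leq\gamma_m\leq100(m-1)$. We have not tried to optimise the constant $100$.

\begin{ques}
Does $\gamma_m/m$ converge as $m\to\infty$, and if so, to what?
\end{ques}

Our bounds do not decide the question from~\cite{MNS} of whether $\sat(Q_d,Q_m)/2^d$ converges for fixed $m$. Finally, the centrings in Lemma~\ref{hamming} are explicit, whereas those in Lemma~\ref{random} are not.

\begin{prob}
Find explicit $k$-centrings of $Q_n$ with density $O(k/n)$, where the implied constant is absolute.
\end{prob}

\end{document}
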